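# A short self-contained proof of the Simon–Vágó theorem on projections of the Sierpiński carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon and Vágó proved that the projections of the natural measure on the Sierpiński carpet are singular for a dense $G_\delta$ set of directions, but have a density in some $L^q$, $q>1$, outside a set of directions of Hausdorff dimension zero. We prove the whole theorem from textbook facts. Its deepest ingredient, Hochman's dimension theorem, is replaced by a resampling argument of less than a page.

## 1. Introduction

Let $D_1,D_2,\dots$ be independent and uniform on $\mathcal D=\{0,1,2\}^2\setminus\{(1,1)\}$, and put $X=\sum_{j\ge1}3^{-j}D_j$. For $\alpha\in(0,\pi)$, let $\nu_\alpha$ be the law of $X\cdot(\cos\alpha,\sin\alpha)$. It is a self-similar measure of similarity dimension $\log8/\log3>1$.

**Theorem 1** (Simon–Vágó [SV]).

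(a) *The set $S$ of $\alpha$ for which $\nu_\alpha$ is singular is a dense $G_\delta$ subset of $(0,\pi)$.*

(b) *For all $\alpha$ outside a set of Hausdorff dimension zero, $\nu_\alpha$ has a density in $L^q$ for some $q=q(\alpha)>1$.*

Thus $S$ has Hausdorff dimension $0$, while by Baire's theorem it is uncountable and has packing dimension $1$. An exact overlap forces $(\cos\alpha,\sin\alpha)$ to be orthogonal to a nonzero integer vector, which happens for only countably many $\alpha$. So some $\nu_\alpha$ are singular without exact overlaps.

### Previous proofs

In [SV], the $G_\delta$ property comes from an argument of Lindenstrauss [PSS, Proposition 8.1]. The density of $S$ is quoted from Manning and Simon [MS], whose work was generalized by Bárány and Rams [BR]. Part (b) is obtained by modifying the proof of Shmerkin and Solomyak [SS], which rests on Hochman's theorem [H] and hence on his inverse theorem for entropy.

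There are now several substitutes for [H].

- Shmerkin's theorem on $L^q$ dimensions [S19] gives better integrability, using an inverse theorem for $L^q$ norms.
- Kittle and Kogler [KK25] reproved Hochman's theorem without inverse theorems, by *variance summation*.
- The exact overlaps conjecture was proved by OpenAI [O] and by Kittle and Kogler [KK26].
- The paper [KK26] also reports an eight-page self-contained proof of Hochman's theorem in its supplementary material. This is the shortest proof I know of, though I have not seen that document.

These results are far more general than Theorem 1 needs, and each supplies only the dimension step of part (b).

### What is new

The contribution is a short complete proof that quotes no result from fractal geometry or additive combinatorics. The main simplification is the proof of the dimension step, Lemma 3.

That proof takes from variance summation [KK25] the idea of adding up fluctuations of disjoint blocks of digits (see also [BV]). We *resample* the blocks, and compare entropy with the resulting displacement through the elementary inequality (3). The displacement is an ordinary sum of independent bounded variables. We need only its variance and the probability that it lies in $(-1,1)$. This removes smoothed entropies, random conditional variances, Wasserstein approximation and exact dimensionality from the argument.

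The other steps are short forms of known ideas:

- Singularity is detected by a Fourier coefficient, a method going back to Erdős. Compare [NPS] and [PSSW]. The cyclotomic argument is familiar from the theory of tilings.
- Lemma 4 is the Erdős–Kahane argument (see [PSS], [SS]), reduced here to counting digit changes.
- The splitting of the series is from [S14]. Lemma 5 merges two steps of [SS], continuity of the $L^q$ dimension and a convolution criterion, into one computation.

Section 5 shows that the proof also covers the polynomial families of [SV].

### Textbook facts used

We use the basic properties of Shannon entropy $H$ (with natural logarithms), Dirichlet's approximation theorem, and the mutual singularity of distinct ergodic measures. We also use two standard estimates.

The Berry–Esseen theorem gives an absolute constant $C_0$ with the following property. If $\Delta$ is a sum of independent mean-zero variables, each bounded in modulus by $R\ge1$, and $\operatorname{Var}\Delta=s^2>0$, then
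$$\mathbb P(|\Delta|<1)\le C_0R/s.\tag{1}$$

The Plancherel and Riesz–Thorin theorems give, for a signed measure $\tau$ of total variation $\|\tau\|$ and for $1\le q\le2$,
$$\|g*\tau\|_q^q\le\|\tau\|^{2-q}\,\|\hat\tau\|_\infty^{2(q-1)}\,\|g\|_q^q.\tag{2}$$
Here $\hat\tau(\xi)=\int e^{2\pi i\xi x}\,d\tau(x)$.

## 2. Proof of Theorem 1(a)

**$S$ is a $G_\delta$ set.** A probability measure $\nu$ is singular if and only if for every $k$ there is a continuous $f_k:\mathbb R\to[0,1]$ with
$$\int f_k\,dx<2^{-k},\qquad\int f_k\,d\nu>1-2^{-k}.$$
For necessity, take a bump function around a compact null set of nearly full $\nu$-measure. For sufficiency, Borel–Cantelli shows that $\liminf_k\{f_k>1/2\}$ is a Lebesgue null set of full $\nu$-measure.

For bounded continuous $f$, the map $\alpha\mapsto\int f\,d\nu_\alpha$ is continuous. So for each $k$ the existence of $f_k$ is an open condition on $\alpha$.

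**$S$ is dense.** It suffices to show that $u\cdot X$ has a singular law for every nonzero $u\in\mathbb Z^2$. Let $\lambda$ be the law of $u\cdot X$ modulo $1$. Multiplication by $3$ modulo $1$ shifts the independent digits, so $\lambda$ is invariant and ergodic. So is Lebesgue measure, and we need only show that the two differ. We have
$$\hat\lambda(1)=\prod_{j\ge1}\frac{F(e^{2\pi i/3^j})}{8},\qquad F(z)=\sum_{d\in\mathcal D}z^{u\cdot d}.$$
The factors are $1+O(3^{-j})$, so the product vanishes only if a factor does. In that case the cyclotomic polynomial $1+z^{3^{j-1}}+z^{2\cdot3^{j-1}}$ divides $F$ in $\mathbb Z[z,z^{-1}]$. Setting $z=1$ gives $3\mid8$, which is false. Hence $\hat\lambda(1)\neq0$. ∎

## 3. A criterion for an $L^q$ density

Let $b\ge2$ be an integer. Let $A_0,A_1,\dots$ be independent copies of a real random variable $A$ that takes finitely many values, each with positive probability. Put
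$$Y=\sum_{j\ge1}b^{-j}A_j,\qquad Z_n=\sum_{0\le j<n}b^jA_j,\qquad h_n=H(\lfloor Z_n\rfloor).$$
Call $A$ *separated in base $b$* if there is $\kappa>0$ such that, for infinitely many $n$, distinct words $(A_0,\dots,A_{n-1})$ give values of $Z_n$ at least $b^{-\kappa n}$ apart.

**Proposition 2.** *There is a set $\mathcal E\subset[0,1]$ of Hausdorff dimension zero with the following property. Suppose that $H(A)>\log b$, that $A$ is separated in base $b$, and that $A$ takes three values $x<y<z$ with $(y-x)/(z-x)\notin\mathcal E$. Then $Y$ has a density in $L^q$ for some $q>1$.*

We will split $Y$ into a part with full entropy (Lemma 3) and an independent part with power Fourier decay (Lemma 4). Lemma 5 shows that such a sum has an $L^q$ density.

### Full entropy

Let $V$ and $G$ be finitely valued random variables, with $V$ real. Call $V'$ a *resampling of $V$ given $G$* if $V$ and $V'$ are independent and identically distributed conditionally on $G$. Then
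$$-\log\mathbb P(|V-V'|<1)\ \le\ H(\lfloor V\rfloor\mid G)\ \le\ 2+\mathbb E|V-V'|.\tag{3}$$

For the lower bound, Jensen's inequality gives $H(\lfloor V\rfloor\mid G)\ge-\log\mathbb P(\lfloor V\rfloor=\lfloor V'\rfloor)$. For the upper bound, put $W=\lfloor V\rfloor-\lfloor V'\rfloor$, so that $|W|\le1+|V-V'|$. Then
$$H(\lfloor V\rfloor\mid G)=H(\lfloor V\rfloor\mid G,V')\le H(W)\le1+\mathbb E|W|.$$
The last step is Gibbs' inequality for the weights $e^{-1-|k|}$, $k\in\mathbb Z$, whose sum is less than $1$.

**Lemma 3.** *Suppose that $0\le A\le b-1$, that $H(A)>\log b$, and that $A$ is separated in base $b$. Then $h_n/n\to\log b$.*

*Proof.* Since $0\le Z_n<b^n$, we have $h_n\le n\log b$. For the lower bound, fix a positive integer $r$ with $3\kappa/r<H(A)-\log b$, and put $R=b^r$. Call a block $B=\sum_{k\le j<k+n}b^jA_j$ *good* if
$$H(\lfloor B\rfloor\mid\lfloor B/R\rfloor)\ge3.$$

*Step 1: there are good blocks with $k$ arbitrarily large.* Suppose not. The block $B$ has the law of $b^kZ_n$, so there is $k_0$ such that
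$$H(\lfloor b^{k+r}Z_n\rfloor)\le H(\lfloor b^kZ_n\rfloor)+3\qquad\text{for all }k\ge k_0,\ n\ge1.$$
Take $n$ as in the definition of separation, and apply this inequality $\lceil\kappa n/r\rceil$ times, starting at $k_0$. The variable $\lfloor b^{k_0}Z_n\rfloor$ takes at most $b^{k_0+n}$ values. Once $k\ge\kappa n$, the variable $\lfloor b^kZ_n\rfloor$ determines the whole word. Hence
$$nH(A)\le(k_0+n)\log b+3\lceil\kappa n/r\rceil.$$
For large $n$ this contradicts the choice of $r$.

*Step 2: resample many good blocks.* Fix $m\ge1$. By Step 1, choose $b^{2m}$ good blocks $B_i$ with disjoint index sets. Let $n$ be larger than $m$ and all these indices. Let $G$ record every $\lfloor B_i/R\rfloor$ and every digit $A_j$, $j<n$, outside the blocks.

Independently for each $i$, let $B_i'$ be a resampling of $B_i$ given $\lfloor B_i/R\rfloor$, and put
$$\Delta=\sum_i(B_i-B_i').$$
Then $Z_n-\Delta$ is a resampling of $Z_n$ given $G$.

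The summands of $\Delta$ are independent, symmetric and bounded by $R$. Goodness and (3) give $\mathbb E|B_i-B_i'|\ge1$. So the standard deviation of $\Delta$ lies between $b^m$ and $Rb^m$. By (1) and Cauchy–Schwarz,
$$\mathbb P(|\Delta|<1)\le C_0Rb^{-m},\qquad\mathbb E|\Delta|\le Rb^m.$$
Apply the lower bound in (3) to $Z_n$ and the upper bound to $Z_n/b^m$:
$$\begin{aligned}
h_n-H(\lfloor Z_n/b^m\rfloor)&=H(\lfloor Z_n\rfloor\mid\lfloor Z_n/b^m\rfloor)\\
&\ge H(\lfloor Z_n\rfloor\mid G)-H(\lfloor Z_n/b^m\rfloor\mid G)\\
&\ge m\log b-\log(C_0R)-(2+R).
\end{aligned}$$
Finally, $Z_n/b^m$ is a copy of $Z_{n-m}$ plus a number in $[0,1)$, so $H(\lfloor Z_n/b^m\rfloor)\ge h_{n-m}-\log2$. Therefore
$$h_n\ge h_{n-m}+m\log b-C$$
for all large $n$, with $C$ independent of $m$. It follows that $\liminf h_n/n\ge\log b-C/m$. Let $m\to\infty$. ∎

### Fourier decay

**Lemma 4.** *There is a set $\mathcal E_b\subset[0,1]$ of Hausdorff dimension zero with the following property. If $A$ takes three values $x<y<z$ with $(y-x)/(z-x)\notin\mathcal E_b$, then the law $\mu$ of $Y$ satisfies $\hat\mu(\xi)=O(|\xi|^{-\sigma})$ for some $\sigma>0$.*

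*Proof.* For an integer $N\ge0$ with base-$b$ expansion $N=\sum_{j\ge0}N_jb^j$, let $c(N)$ be the number of $j\ge0$ with $N_j\ne N_{j+1}$. For $0<\delta<1$, let
$$T_{n,\delta}=\{0\le N<b^n:\ c(N)\le\delta n\}.$$
Choosing digits from the top down gives $\sum_{N<b^n}\delta^{c(N)}=(1+(b-1)\delta)^n$. Hence
$$|T_{n,\delta}|\le\big(\delta^{-\delta}(1+b\delta)\big)^n=:b^{\varepsilon(\delta)n},$$
where $\varepsilon(\delta)\to0$ as $\delta\to0$.

Let $\mathcal E(\delta)$ be the set of $t\in[0,1]$ that, for infinitely many $n$, lie within $b^{1-n}$ of a ratio of two elements of $T_{n,\delta}$. There are at most $b^{2\varepsilon(\delta)n}$ such ratios, so $\dim_H\mathcal E(\delta)\le2\varepsilon(\delta)$. Thus $\mathcal E_b=\bigcap_\delta\mathcal E(\delta)$ has dimension zero.

After an affine change, the three values are $0,t,1$, with $t\notin\mathcal E(\delta)$ for some $\delta$. For $b^{n-1}\le\xi<b^n$ we have
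$$\left|t-\frac{\lfloor t\xi\rfloor}{\lfloor\xi\rfloor}\right|\le\frac1{\lfloor\xi\rfloor}\le b^{1-n}.$$
So if $n$ is large, some $w\in\{\xi,t\xi\}$ has $c(\lfloor w\rfloor)>\delta n$.

Whenever digits $j$ and $j+1$ of $\lfloor w\rfloor$ differ, $w/b^{j+2}$ is at distance at least $b^{-2}$ from $\mathbb Z$. Since $A$ takes the values $0$ and $w/\xi$, the factor with $k=j+2$ in
$$\hat\mu(\xi)=\prod_{k\ge1}\mathbb E\,e^{2\pi i\xi A/b^k}$$
then has modulus at most some $\rho<1$ that depends only on $b$ and the law of $A$. Hence $|\hat\mu(\pm\xi)|\le\rho^{\delta n}$, which is power decay. ∎

### Convolution

**Lemma 5.** *Suppose that $0\le A\le b-1$ and $h_n/n\to\log b$. Let $\mu$ be the law of $Y$, and let $\eta$ be a probability measure with $\hat\eta(\xi)=O(|\xi|^{-\sigma})$ for some $\sigma>0$. Then $\mu*\eta$ has a density in $L^q$ for some $q>1$.*

*Proof.* We may assume $\sigma\le1$. Choose $m$ so large that $N=b^m$ satisfies $h_m>\log(3N^{1-2\sigma})$. Put $p_k=\mathbb P(\lfloor Z_m\rfloor=k)$ and
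$$\Lambda(q)=(3N^{1-2\sigma})^{q-1}\sum_kp_k^q.$$
Then $\Lambda(1)=1$ and $\Lambda'(1)=\log(3N^{1-2\sigma})-h_m<0$. Fix $q\in(1,2)$ with $\Lambda(q)<1$.

Let $U$ be uniform on $[0,1]$ and let $Z$ be a copy of $Z_m$, with $U,Z,Y$ independent. Let $g_n$ be the density of $Y+N^{-n}U$. It is bounded and supported in $[0,2]$.

The variable $N(Y+N^{-n-1}U)$ has the law of $Z+Y+N^{-n}U$. Conditioning on $\lfloor Z\rfloor$ writes its density as $\sum_kp_kG_k$, where $G_k$ is an average of translates of $g_n$ and is supported in $[k,k+3]$. Almost every point lies in just three of these intervals, so
$$\|g_{n+1}\|_q^q=N^{q-1}\Big\|\sum_kp_kG_k\Big\|_q^q\le(3N)^{q-1}\Big(\sum_kp_k^q\Big)\|g_n\|_q^q.\tag{4}$$

Let $\beta_n$ be the uniform measure on $\{jN^{-n-1}:0\le j<N\}$, so that $g_n=g_{n+1}*\beta_n$. The densities $f_n=g_n*\eta$ then satisfy
$$f_{n+1}-f_n=g_{n+1}*\tau_n,\qquad\tau_n=\eta-\eta*\beta_n.$$
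We have $\|\tau_n\|\le2$. Also $\|\hat\tau_n\|_\infty=O(N^{-\sigma n})$, because
$$|1-\hat\beta_n(\xi)|\le\min(2,\,2\pi|\xi|N^{-n})\le2\pi(|\xi|N^{-n})^\sigma.$$
Now (2) and (4) give $\|f_{n+1}-f_n\|_q^q=O(\Lambda(q)^n)$, so $f_n$ converges in $L^q$. The measures $f_n\,dx$ converge weakly to $\mu*\eta$, so the limit is its density. ∎

### Proof of Proposition 2

Let $\mathcal E=\bigcup_{b\ge2}\mathcal E_b$. The hypotheses are invariant under affine changes of $A$, so assume $0\le A\le b-1$. Choose $\ell$ with $(\ell-1)H(A)>\ell\log b$, and split $Y$ into two independent series in base $b^\ell$:
$$Y=\sum_{k\ge1}b^{-\ell k}\tilde A_k+\sum_{k\ge1}b^{-\ell k}A_{\ell k},\qquad\tilde A_k=\sum_{j=1}^{\ell-1}b^jA_{\ell k-j}\in[0,b^\ell-1].$$

A separation bound for words of length $n$ also holds for words on any subset of the $n$ positions: fill the other positions with a common digit. This has two consequences. First, $H(\tilde A_1)=(\ell-1)H(A)>\log b^\ell$. Second, $\tilde A_1$ is separated in base $b^\ell$, with lengths $\lfloor n/\ell\rfloor$ and constant $2\kappa$.

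Apply Lemma 3 to the first series and Lemma 4 to the second, both in base $b^\ell$. Lemma 5 completes the proof. ∎

## 4. Proof of Theorem 1(b)

By the symmetries of the carpet, $\nu_\alpha$ is an affine image of the law of $X\cdot(1,t)$, where $t=\min(|\tan\alpha|,|\cot\alpha|)\in[0,1]$. The map $\alpha\mapsto t$ is bi-Lipschitz on each of four intervals. So it suffices to treat irrational $t\notin\mathcal E$.

We apply Proposition 2 with $b=3$ and $A=D_1\cdot(1,t)$. This variable takes the values $0,t,1$, and $H(A)=\log8>\log3$. It remains to check separation.

There are infinitely many reduced fractions $P/Q$ with $|t-P/Q|<Q^{-2}$. For such a fraction with $Q$ large, choose $n$ with $3^n\le Q/2<3^{n+1}$. By uniqueness of ternary expansions, the values of $Z_n$ for two distinct words differ by $x+ty$, where $(x,y)\in\mathbb Z^2\setminus\{0\}$ and $|y|<3^n$. Since $P/Q$ is reduced and $|y|<Q$, the integer $Qx+Py$ is nonzero. Therefore
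$$|x+ty|\ge\frac1Q-\frac{|y|}{Q^2}\ge\frac1{2Q}\ge3^{-2n}.$$
So $A$ is separated, and Theorem 1 is proved. ∎

## 5. The polynomial families

Simon and Vágó also prove the following result, which they combine with polynomial approximation to obtain a dense collection of examples. It follows by the same method.

**Theorem 6.** *Let $b\ge2$ be an integer, and let $t_1,\dots,t_M\in\mathbb Q[\alpha]$ be linearly independent. Let $(w_1,\dots,w_M)$ be a positive rational probability vector with entropy greater than $\log b$, whose least common denominator $Q$ is not divisible by $b$. Let $\nu_\alpha$ be the law of $Y$ when $A=t_I(\alpha)$ and $\mathbb P(I=k)=w_k$. Then both conclusions of Theorem 1 hold, with $\alpha$ ranging over $\mathbb R$.*

*Proof.* (a) The $G_\delta$ property is proved as in Section 2. For rational $\alpha$, an affine change makes the digits nonnegative integers $a_k$. Put $F(z)=\sum_kQw_kz^{a_k}\in\mathbb Z[z]$, so that $F(1)=Q$. As in Section 2, singularity follows if there is an integer $K\ne0$ with $F(e^{2\pi iK/b^j})\ne0$ for all $j\ge1$.

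Write $b=p^vc$ with $p$ prime, $p\nmid c$ and $p^v\nmid Q$. Choose $J$ so that no root of unity of order greater than $2^J$ is a zero of $F$. Consider the $v$ integers $K_s=p^sc^J$, $0\le s<v$. The order of $e^{2\pi iK_s/b^j}$ equals $p^{vj-s}$ for $j\le J$, and exceeds $2^J$ for $j>J$.

If every $K_s$ failed, $F$ would be divisible by $v$ distinct cyclotomic polynomials of orders $p^{vj-s}$, one for each $s$. Each takes the value $p$ at $1$. Then $p^v\mid Q$, a contradiction.

(b) We check the hypotheses of Proposition 2. Discard the finitely many $\alpha$ at which two digits coincide, so that $H(A)>\log b$. This forces $M\ge3$. For distinct $i,j,k$, the rational function $(t_j-t_i)/(t_k-t_i)$ is nonconstant, so the preimage of $\mathcal E$ under it has dimension zero.

For separation, rescale so that the $t_k$ have integer coefficients, and let $d$ bound their degrees. For two distinct words of length $n$, the difference of the values of $Z_n$ is an integer polynomial in $\alpha$. It is nonzero, because the coefficient of some $t_k$ is a nonempty signed sum of distinct powers of $b$. If its modulus at $\alpha$ is less than $b^{-\kappa n}$, then $\alpha$ lies within $b^{-\kappa n/d}$ of one of its complex roots.

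There are at most $dM^{2n}$ such roots in all. So the $\alpha$ for which this happens for infinitely many $n$ form a set of dimension at most $2d\log M/(\kappa\log b)$. A non-separated parameter lies in this set for every $\kappa$. Hence the non-separated parameters have dimension zero. ∎
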